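\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Rmin}{R_{\min}}
\newcommand{\Rmax}{R_{\max}}
\newcommand{\Grow}{\textsf{Grow}}

\title{Connectivity-Preserving Important Separators:\\ A Short Proof and a Sharper Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A minimal $s,t$-separator in an undirected graph is connectivity-preserving
if its source component contains a prescribed terminal set. It is important
if no such separator of at most the same size has a strictly smaller source
component. Kenig proved that there are $2^{O(k^2\log k)}$
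connectivity-preserving important separators of size at most $k$, and that
they can be listed with the same dependence on $k$.

We give a short, self-contained proof of this theorem. The proof also lowers
the bound to $2^{O(k\log k)}$ and the enumeration time to
$2^{O(k\log k)}(n+m)$, for graphs with $n$ vertices and $m$ edges. The
algorithm has six lines and never changes the graph or the budget. Its
analysis needs textbook facts about minimum cuts and one counting inequality.
\end{abstract}

\begin{quote}\small
\noindent\textbf{2012 ACM Subject Classification}
Theory of computation $\rightarrow$ Parameterized complexity and exact algorithms
\end{quote}

\section{Introduction}
\label{sec:intro}

Many parameterized algorithms for graph separation push an unknown cut as far
as possible in one direction and then try every cut that cannot be pushed
further. These are the \emph{important separators} of Marx~\cite{Marx}, and at
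most $4^k$ of them have size at most $k$~\cite{CLL,Book}. In cut-uncut
problems, some terminals must also stay connected to one another. Pushing can
then destroy the paths that join them, so a different family of cuts is needed.

Kenig~\cite{Kenig} identified such a family. Fix an undirected graph $G$,
vertices $s,t$, and a set $A$ that contains $s$ but not $t$. The \emph{source
component} of an $s,t$-separator $S$ is the component $C_s(G-S)$ of $G-S$ that
contains $s$. A minimal $s,t$-separator is \emph{connectivity-preserving} (CP)
if its source component contains $A$. It is \emph{CP-important} if, in
addition, every CP separator whose source component is a proper subset of its
own has larger size.

The main theorem of~\cite{Kenig} (Theorem~1.1 there) bounds the number of
CP-important separators of size at most $k$ by $2^{O(k^2\log k)}$. It lists
them in time $O(2^{O(k^2\log k)}\cdot n\cdot T(n,m))$, where $T(n,m)$ is the
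time needed to read a graph and find a minimum $s,t$-separator in
it.\footnote{All references are to the version of~\cite{Kenig} that states this
bound. We recall that an earlier version announced $2^{O(k\log k)}$, but we have
not been able to consult it.} The proof characterizes minimum CP-important
separators through hitting sets. It then runs a recursion that deletes vertices
and inserts edges, and shows that importance survives each of these operations.

\paragraph*{Our contribution.}
We give a direct proof that needs none of these steps, and obtain a stronger
statement. Throughout, $2^{O(k\log k)}$ denotes a constant when $k\le1$.

\begin{theorem}
\label{thm:main}
Let $G$ be a simple undirected graph with $n$ vertices and $m$ edges, let
$s,t\in V(G)$ and $A\subseteq V(G)$ satisfy $s\in A$ and $t\notin A$, and let
$k\ge0$ be an integer. At most
\[
2^k(2k+2)^{3k+1}=2^{O(k\log k)}
\]
CP-important $s,t$-separators with respect to $A$ have size at most $k$. They
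can be listed deterministically in time $2^{O(k\log k)}(n+m)$.
\end{theorem}

Since $T(n,m)=\Omega(n+m)$, this implies both parts of Kenig's theorem. The
exponent is within a factor $O(\log k)$ of the best possible, because $A=\{s\}$
gives the ordinary important separators, of which there can be
$2^{\Omega(k)}$~\cite[Chapter~8]{Book}.

The algorithm grows a set $X$ inside the source component of an unknown
separator and a set $Y$ inside its target component. It looks at the minimum
$X,Y$-separator closest to $X$. If this separator meets the target component,
we guess a common vertex, and the $X,Y$-connectivity rises. Otherwise the whole
region $R$ on the $X$-side of it lies in the source component. If $R$ is
connected, we are done. If not, we enlarge the component $K$ of $R$ that
contains $s$, and measure progress by the $K,Y$-connectivity. Neither
connectivity ever falls and both are at most $k$, so $O(k)$ guesses suffice.

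\subsection{Applications}

Two applications from~\cite{Kenig} inherit the new bound. The exponent of each
was previously $O(k^2\log k)$.

\begin{corollary}
\label{cor:avoid}
In the setting of Theorem~\ref{thm:main}, let $B\subseteq V(G)$. In time
$2^{O(k\log k)}(n+m)$ one can find a smallest CP separator of size at most $k$
whose source component avoids $B$, or decide that there is none.
\end{corollary}

In \textsc{Annotated Odd Cycle Transversal with terminal connectivity} we are
given a graph $G$, a nonempty set $A\subseteq V(G)$, a map $\phi:A\to\{0,1\}$
and an integer $k$. The task is to delete at most $k$ vertices outside $A$ so
that $\phi$ extends to a proper two-coloring of what remains and $A$ lies in a
single component.

\begin{corollary}
\label{cor:oct}
This problem can be solved deterministically in time
$2^{O(k\log k)}(n+m)^{O(1)}$.
\end{corollary}

\paragraph*{Related Work.}
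The closest work is~\cite{Kenig}, and we take several ideas from it: branching
at both the closest and the farthest minimum separator, tracking two
connectivity values, and filtering a list of candidates at the end. Our
Lemma~\ref{lem:growth} is a variant of Theorem~3.1 there, which says that
vertices of minimum separators stay connected to $s$ once they are added to the
source. We need only a weaker conclusion, and it follows from a short count.

The main difference lies in the second connectivity value. In~\cite{Kenig} it
is measured from an auxiliary set that is connected to $s$ under minimum
separators of the current graph. That set is reset whenever the graph changes.
The value can then drop, which leads to recursion depth $O(k^2)$. We measure it
from a connected subset of the unknown source component, and this subset never
has to be given up.

Branching so that a minimum cut increases is the method of Chen, Liu, and
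Lu~\cite{CLL}. Jansen, de Kroon, and W{\l}odarczyk~\cite{JKW} extend important
separators to connected sets with a small boundary that exclude finitely many
induced subgraphs. Bla\v{z}ej et al.~\cite{BJORS} use finite-state replacement
to bound the number of maximal sides that satisfy any fixed hereditary property
expressible in counting monadic second-order logic. In these two works the
constraint is imposed on the side being maximized. Here it is imposed on the
side being minimized.

\paragraph*{Organization.}
Section~\ref{sec:prelim} recalls standard facts. Section~\ref{sec:structure}
proves the structural lemma, and Section~\ref{sec:algo} gives the algorithm and
proves Theorem~\ref{thm:main}. The corollaries are derived in
Section~\ref{sec:applications}. Appendix~\ref{app:prelim} contains the textbook
proofs omitted from Section~\ref{sec:prelim}. No result of~\cite{Kenig} is used
except in the proof of Corollary~\ref{cor:oct}.

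\section{Preliminaries and Notation}
\label{sec:prelim}

The graph $G$ is fixed and need not be connected. For $R\subseteq V(G)$, the
\emph{boundary} $N(R)$ consists of the vertices outside $R$ that have a
neighbor in $R$, and $N[R]=R\cup N(R)$. Connectedness and components of a set
$R$ refer to the induced graph $G[R]$. If $K$ is a component of $R$, then
$N(K)\subseteq N(R)$. A connected set that meets both $R$ and its complement
also meets $N(R)$.

\subsection{Minimal Separators}

An \emph{$s,t$-separator} is a set $S\subseteq V(G)\setminus\{s,t\}$ such that
$s$ and $t$ lie in different components $C_s(G-S)$ and $C_t(G-S)$ of $G-S$. It
is \emph{minimal} if none of its proper subsets is an $s,t$-separator.

\begin{lemma}[Folklore]
\label{lem:full}
An $s,t$-separator $S$ is minimal exactly when both $C_s(G-S)$ and $C_t(G-S)$
have boundary $S$.
\end{lemma}

\paragraph*{Minimum Separators.}
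We describe separators between sets by the regions they enclose. For nonempty
$X,Y\subseteq V(G)$, an \emph{$X,Y$-side} is a set $R$ with $X\subseteq R$ and
$N[R]\cap Y=\emptyset$. Let $\kappa(X,Y)$ be the least value of $|N(R)|$ over
all $X,Y$-sides, or $\infty$ if there is none. A side that attains this value
is \emph{tight}. Enlarging $X$ or $Y$ only removes sides, so it cannot decrease
$\kappa(X,Y)$.

\begin{lemma}[Closest and farthest minimum cuts; see~\cite{FF,Book}]
\label{lem:extreme}
If $\kappa(X,Y)<\infty$, there are tight $X,Y$-sides $\Rmin(X,Y)$ and
$\Rmax(X,Y)$ such that every tight $X,Y$-side $R$ satisfies
\[
\Rmin(X,Y)\subseteq R\subseteq\Rmax(X,Y).
\]
In time $O((k+1)(n+m))$ one can test whether $\kappa(X,Y)\le k$ and, if so,
compute both sets.
\end{lemma}

\begin{lemma}
\label{lem:basic}
Suppose that $\kappa(X,Y)<\infty$.
\begin{enumerate}[label=(\alph*),nosep]
\item Every component of $\Rmin(X,Y)$ meets $X$.
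\item If $v\in N(\Rmin(X,Y))$, then $\kappa(X,Y\cup\{v\})>\kappa(X,Y)$.
\item If $X\subseteq X'$ and $X'\not\subseteq\Rmax(X,Y)$, then
$\kappa(X',Y)>\kappa(X,Y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Removing a component that misses $X$ would leave a smaller tight side, which
proves~(a). In~(b), an $X,(Y\cup\{v\})$-side is an $X,Y$-side that does not
contain $\Rmin(X,Y)$. In~(c), an $X',Y$-side is an $X,Y$-side that is not
contained in $\Rmax(X,Y)$. In both cases it is not a tight $X,Y$-side.
\end{proof}

\subsection{Connectivity-Preserving Important Separators}

Fix $s,t,A,k$ as in Theorem~\ref{thm:main}.

\begin{definition}[Kenig~\cite{Kenig}]
A \emph{CP separator} is a minimal $s,t$-separator $S$ with
$A\subseteq C_s(G-S)$. A CP separator $S'$ \emph{dominates} $S$ if
$|S'|\le|S|$ and $C_s(G-S')\subsetneq C_s(G-S)$. A CP separator is
\emph{CP-important} if no CP separator dominates it.
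\end{definition}

\paragraph*{A small example.}
Let $G$ consist of the paths $s,p,x,x',t$ and $a,q,y,y',t$ together with the
edge $xy$, and let $A=\{s,a\}$. The only CP separator is $\{x',y'\}$. The side
$\Rmin(A,\{t\})=\{s,a\}$ is disconnected, and longer paths would put it
arbitrarily far from the edge $xy$ that joins the terminals. The boundary
$\{x\}$ of $\Rmax(\{s\},\{t\})=\{s,p\}$, however, points straight at that edge.
The next section shows that adding such a boundary vertex to the source is
always progress.

\section{A Structural Property of Minimum Separators}
\label{sec:structure}

\begin{lemma}
\label{lem:growth}
Let $K\subseteq X$ be nonempty and connected, let $\kappa(X,Y)<\infty$, and put
$F=\Rmax(K,Y)$. Suppose that $X$ meets $N(F)$. Let $R$ be a tight $X,Y$-side and
let $K'$ be the component of $R$ that contains $K$. Then
\[
\kappa(K',Y)>\kappa(K,Y).
\]
\end{lemma}

\begin{proof}
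By Lemma~\ref{lem:basic}(c), it is enough to show that $K'\not\subseteq F$.
Suppose that $K'\subseteq F$. Then $N(K')\subseteq N(R)\cap N[F]$. As $K'$ is a
$K,Y$-side, this gives
\[
|N(R)\cap N[F]|\ \ge\ |N(K')|\ \ge\ \kappa(K,Y)\ =\ |N(F)|.
\]
Also $|N(F)\setminus R|<|N(F)|$, because $R$ contains $X$ and $X$ meets $N(F)$.
Every vertex of $N(R\cup F)$ lies in $N(R)\setminus N[F]$ or in
$N(F)\setminus R$. Hence
\[
|N(R\cup F)|\ \le\ |N(R)\setminus N[F]|+|N(F)\setminus R|
\ <\ \bigl(|N(R)|-|N(F)|\bigr)+|N(F)|\ =\ |N(R)|.
\]
But $R\cup F$ is an $X,Y$-side, so this contradicts the tightness of $R$.
\end{proof}

\section{Enumerating Connectivity-Preserving Important Separators}
\label{sec:algo}

Candidates are generated by the call $\Grow(A,\{t\})$ to the following
procedure.

\medskip
\noindent\fbox{\begin{minipage}{0.97\linewidth}
\textbf{Procedure} $\Grow(X,Y)$
\begin{enumerate}[label=\arabic*.,itemsep=2pt,topsep=4pt]
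\item If $\kappa(X,Y)>k$, return.
\item Let $R=\Rmin(X,Y)$, and let $K$ be the component of $R$ that contains $s$.
\item For each $v\in N(R)$, call $\Grow(X,Y\cup\{v\})$.
\hfill(\emph{target branch})
\item If $K=R$, output $N(R)$ and return.
\item If $N(K)=N(R)$, call $\Grow(R\cup U,Y)$ for each $U\subseteq N(R)$ such
that $R\cup U$ is connected, and return.
\hfill(\emph{joining branch})
\item For each $u\in N(\Rmax(K,Y))$, call $\Grow(R\cup\{u\},Y)$.
\hfill(\emph{source branch})
\end{enumerate}
\end{minipage}}
\medskip

A call is \emph{live} if it passes line~1. Since $K$ is a $K,Y$-side, a call
that reaches line~6 satisfies
\begin{equation}
\label{eq:gap}
|N(\Rmax(K,Y))|=\kappa(K,Y)\le|N(K)|<|N(R)|=\kappa(X,Y)\le k.
\end{equation}
In the small example with $k=2$, a source branch adds $x$, a joining branch
adds $y$, and the next call outputs $\{x',y'\}$.

\paragraph*{Progress of the recursion.}
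We first bound the size of the recursion tree.

\begin{lemma}
\label{lem:size}
There are at most $M=2^k(2k+2)^{3k+1}$ live calls.
\end{lemma}

\begin{proof}
Consider a path of live calls that starts at the root. The sets $X$ and $Y$
only grow along it. We count the branches of each kind on this path.

\emph{At most $k$ target branches.} The value $\kappa(X,Y)$ never decreases and
lies between $0$ and $k$. Each target branch increases it, by
Lemma~\ref{lem:basic}(b).

\emph{At most one joining branch.} After a joining branch, $X$ is connected.
When $X$ is connected, Lemma~\ref{lem:basic}(a) gives $K=R$, so the call makes
only target branches, and these do not change $X$. Thus only target branches
can follow a joining branch.

\emph{At most $2k$ source branches.} To each source branch assign the value
$\kappa(K,Y)$ of the call that makes it. By~\eqref{eq:gap}, this value lies
between $0$ and $k-1$. The branch puts the connected set $K$ inside $X$, so $K$
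is contained in the corresponding set of every later call. Hence the assigned
values never decrease.

Take two successive source branches with no target branch between them. Then
the second is made by the call that the first creates. This call has the same
$Y$, and its source set contains $K$ and a vertex of $N(\Rmax(K,Y))$. By
Lemma~\ref{lem:growth}, the assigned value increases. So among the pairs of
successive source branches, at most $k$ have a target branch between them and
at most $k-1$ do not. There are therefore at most $2k$ source branches.

The path thus has at most $3k+1$ branches. Fix an order of $V(G)$, and record
the path as a word of length $3k+1$. Use $k$ letters for the possible choices
of $v$, another $k$ for the choices of $u$, one letter for a joining branch,
and one for padding. This word determines the path, once we also specify one of
at most $2^k$ choices of $U$.
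\end{proof}

\paragraph*{Every CP separator is covered.}
The next lemma does not assume importance.

\begin{lemma}
\label{lem:cover}
For every CP separator $S$ with $|S|\le k$, the procedure outputs a CP separator
$S'$ with $|S'|\le|S|$ and $C_s(G-S')\subseteq C_s(G-S)$.
\end{lemma}

\begin{proof}
Put $C=C_s(G-S)$ and $D=C_t(G-S)$, so that $N(C)=N(D)=S$ by
Lemma~\ref{lem:full}. Say that a call $\Grow(X,Y)$ is \emph{consistent} if
$X\subseteq C$ and $Y\subseteq D$. The root is consistent. In a consistent
call, $C$ is an $X,Y$-side, so $\kappa(X,Y)\le|S|\le k$ and the call is live.
By Lemma~\ref{lem:size}, some consistent call has no consistent child. Let
$X,Y,R,K$ be the sets of that call.

We claim that $R\subseteq C$. No target branch is consistent, so $D$ misses
$N(R)$. Since $D$ is connected and contains $t\notin R$, it misses all of
$N[R]$. Consequently $R$ misses $N(D)=S$. Every component of $R$ meets
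$X\subseteq C$ by Lemma~\ref{lem:basic}(a), and the claim follows.

Next we show that $K=R$. Suppose otherwise, and consider the two cases.

\begin{itemize}
\item \emph{$N(K)=N(R)$.} Let $U=N(R)\cap C$. Every vertex of $U$ has a
neighbor in $K$. Any other component of $R$ is a proper subset of the connected
set $C$. Its boundary therefore contains a vertex of $C$, and this vertex lies
in $U$. Hence $R\cup U$ is connected, and line~5 makes a consistent call.

\item \emph{$N(K)\ne N(R)$.} Let $F=\Rmax(K,Y)$. By~\eqref{eq:gap},
$|N(F)|<\kappa(X,Y)$, so $F$ is not an $X,Y$-side. As $N[F]$ misses $Y$, this
means that $X\not\subseteq F$. The connected set $C$ thus contains both
$s\in F$ and a vertex outside $F$. It contains some $u\in N(F)$, and line~6
makes a consistent call.
\end{itemize}

Both cases contradict the choice of the call. So $R$ is connected and line~4
outputs $S'=N(R)$. This is an $s,t$-separator of size $\kappa(X,Y)\le|S|$, and
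its source component $R$ satisfies $A\subseteq R\subseteq C$.

It remains to check that $S'$ is minimal. Any $s,t$-separator $T\subseteq S'$
misses the connected sets $R$ and $D$. Hence $X\subseteq R\subseteq C_s(G-T)$
and $Y\subseteq D\subseteq C_t(G-T)$. So $C_s(G-T)$ is an $X,Y$-side whose
boundary lies in $T$. This gives $|T|\ge\kappa(X,Y)=|S'|$, and therefore
$T=S'$.
\end{proof}

\paragraph*{Exact enumeration.}
It remains to remove the unwanted outputs.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Each output of $\Grow(A,\{t\})$ is an $s,t$-separator of size at most $k$ whose
source component contains $A$. Discard repetitions, and use
Lemma~\ref{lem:full} to discard the outputs that are not minimal. What remains
is a family $\mathcal L$ of at most $M$ CP separators.

Let $S$ be CP-important with $|S|\le k$. The separator $S'\in\mathcal L$ given
by Lemma~\ref{lem:cover} does not dominate $S$, so the two have the same source
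component. By Lemma~\ref{lem:full}, $S=S'\in\mathcal L$. This proves the bound
on the number of separators.

If $S\in\mathcal L$ is not CP-important, apply Lemma~\ref{lem:cover} to a CP
separator that dominates it. This yields a member of $\mathcal L$ that
dominates $S$. The CP-important separators of size at most $k$ are therefore
exactly the members of $\mathcal L$ that no other member dominates.

A live call has $O(2^k)$ children and performs $O(2^k)$ connectivity tests. By
Lemma~\ref{lem:extreme}, it takes $O(2^k(k+1)(n+m))$ time, including line~1 of
its children. Computing the components of all outputs and comparing them
pairwise takes $O(M(n+m)+M^2n)$ time. The total is $2^{O(k\log k)}(n+m)$.
\end{proof}

\section{Applications}
\label{sec:applications}

Both deductions follow~\cite{Kenig}, with our enumeration substituted for the
one used there.

\subsection{Proof of Corollary~\ref{cor:avoid}}

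Return a smallest member of $\mathcal L$ whose source component avoids $B$, or
report failure if there is none. If $S$ is an optimal solution,
Lemma~\ref{lem:cover} gives a member of $\mathcal L$ that is no larger and whose
source component lies inside that of $S$. This member is also optimal. \qed

\subsection{Proof of Corollary~\ref{cor:oct}}

We use the following reduction from the proof of~\cite[Theorem~1.4]{Kenig}.
After polynomial-time preprocessing, the problem is solved by listing the
CP-important separators of size at most $2k$ in one graph with at most $2n$
vertices and $2m$ edges, and then spending $2^{O(k)}(n+m)^{O(1)}$ deterministic
time on each of them. By Theorem~\ref{thm:main}, the list has $2^{O(k\log k)}$
members and is produced in time $2^{O(k\log k)}(n+m)$. The bound follows. \qed

\appendix
\section{Proofs from Section~\ref{sec:prelim}}
\label{app:prelim}

\begin{proof}[Proof of Lemma~\ref{lem:full}]
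Both boundaries are subsets of $S$. The separator $S$ is minimal exactly when
restoring any single $w\in S$ reconnects $s$ and $t$. This happens exactly when
$w$ has a neighbor in each of the two components.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:extreme}]
We use two facts from~\cite{FF}. In a network with integer capacities, at most
$k+1$ searches for an augmenting path either find a maximum flow or show that
its value exceeds $k$. Moreover, the nodes reachable from the sources in the
residual network of a maximum flow form the source side of a minimum cut, and
this set is contained in the source side of every minimum cut.

Replace each vertex $w$ by an arc $w^-w^+$, of infinite capacity if
$w\in X\cup Y$ and of capacity one otherwise. Replace each edge $vw$ by arcs
$v^+w^-$ and $w^+v^-$ of infinite capacity. The sources are the nodes $x^-$
with $x\in X$, and the sinks are the nodes $y^+$ with $y\in Y$.

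An $X,Y$-side $R$ gives a cut of capacity $|N(R)|$ with source side
$\{w^+:w\in R\}\cup\{w^-:w\in N[R]\}$. Conversely, a cut of finite capacity $c$
with source side $Z$ gives the $X,Y$-side $\{w:w^+\in Z\}$, whose boundary has
size at most $c$. So the minimum capacity is $\kappa(X,Y)$. If $Z$ is the
residual reachable set, the side it gives is tight and lies inside every tight
side. This is $\Rmin(X,Y)$.

For an $X,Y$-side $R$, put $R^*=V(G)\setminus N[R]$. Then $R^*$ is a $Y,X$-side
with $N(R^*)\subseteq N(R)$. Hence $\kappa(X,Y)=\kappa(Y,X)$, and the map
$R\mapsto R^*$ sends tight sides to tight sides in both directions. Every tight
$X,Y$-side $R$ satisfies $\Rmin(Y,X)\subseteq R^*$, which is equivalent to
$R\subseteq\Rmin(Y,X)^*$. We may therefore take $\Rmax(X,Y)=\Rmin(Y,X)^*$. The
two flow computations take $O((k+1)(n+m))$ time.
\end{proof}

\end{document}
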